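\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof for the speed of CDI of $\Lambda$-Fleming-Viot support]{A short proof for the speed of coming down from infinity of $\Lambda$-Fleming-Viot support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\Lambda$-Fleming-Viot process with Brownian spatial motion can start with unbounded support and have bounded support at positive times. Liu and Zhou found the short-time limit law of the maximum of this support, using the lookdown representation, estimates for the block counting process of the $\Lambda$-coalescent, and a modulus of continuity for ancestral lines. We prove their theorem with none of these tools. Jensen's inequality shows that, on exponential test functions, the generator of the process differs by at most $1$ from that of a super-Brownian motion. One explicit function then bounds the distribution of the maximum from both sides, uniformly in the initial measure. The Fr\'echet limit in the slow regime and the Gumbel limit in the fast regime follow by substitution.
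\end{abstract}

\maketitle

\section{Introduction}

A process comes down from infinity (CDI) if it is infinite at time $0$ and finite at every later time. The standard example is the number of blocks $N(t)$ in a coalescent. For Kingman's coalescent $N(t)\sim 2/t$ as $t\to0+$; see Aldous \cite{Ald}. For a $\Lambda$-coalescent, Bertoin and Le Gall \cite{BLG} expressed the criterion for CDI through a branching mechanism $\psi$. Berestycki et al.\ \cite{BBL10} then proved that $N(t)/v(t)\to1$ almost surely and in moments, where the speed function $v$ solves $v'=-\psi(v)$ with $v(0+)=\infty$.

The $\Lambda$-Fleming-Viot process $X$ is the probability measure-valued population model whose genealogy is the $\Lambda$-coalescent. With Brownian spatial motion, compactness of its support at positive times was proved by Dawson and Hochberg \cite{DH} in the Kingman case, and by Liu and Zhou \cite{LZ12} when the coalescent comes down fast enough. Moduli of continuity were obtained in \cite{LZ15,LZ22}. On the real line, the maximum $\hat M(t)$ of the support of $X(t)$ therefore comes down from infinity when the initial distribution $F$ is unbounded above.

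Liu and Zhou \cite{LZ} determined the speed of this descent. Write $\bar F:=1-F$. Their main result \cite[Theorem 3.4]{LZ} says that, under an integral test on $v$,
\begin{equation}\label{eq:main}
\lim_{t\to0+}\PP\Big(\hat M(t)\le \bar F^{(-1)}\big(x/v(t)\big)\Big)=e^{-x},
\end{equation}
provided that a shift of the level by a multiple of $t^\delta$ does not change $\bar F$ asymptotically. Here $\bar F^{(-1)}$ is an asymptotic inverse of $\bar F$, and the admissible exponents $\delta$ are determined by the test. They deduce a Fr\'echet limit for power-like tails and a Gumbel limit for exponential-like tails \cite[Theorems 3.7 and 3.14]{LZ}.

Their proof, the only one we know of, is genealogical. The lookdown representation of Donnelly and Kurtz \cite{DK} identifies the ancestors of the population at time $t$. The estimates of \cite{BBL10} count these ancestors. A dyadic chaining and Borel-Cantelli argument, which needs the moment bounds of \cite{BBL10}, controls the displacement along all ancestral lines.

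The proof given here uses only the generator of $X$, and it has two steps. First, by Jensen's inequality, sub- and supersolutions of
\begin{equation}\label{eq:pde}
\partial_su=\tfrac12\partial_y^2u-\psi(u)
\end{equation}
bound the Laplace functional of $X(t)$ up to an additive error $t$ (Proposition \ref{prop:comp}). The error does not depend on the size of $u$, so we may let $u$ blow up on a half-line $(a,\infty)$ and thereby detect the event $\{\hat M(t)\le a\}$. Second, one explicit smoothing of $v(s)1_{(a,\infty)}(y)$ is a subsolution, and its mirror image is a supersolution (Lemma \ref{lem:front}). For any $c>0$ and all small $t$ this gives
\[
e^{-v(t)\bar F(a-ct^\delta)}-2t\le\PP\big(\hat M(t)\le a\big)\le e^{-v(t)\bar F(a+ct^\delta)}+2t,
\]
uniformly in $a$ and $F$, and \eqref{eq:main} is immediate. No theorem on coalescents, superprocesses or partial differential equations is used.

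Several ideas behind the argument come from earlier work. Equation \eqref{eq:pde} is the log-Laplace equation of super-Brownian motion. Its singular solutions were used to study supports by Iscoe \cite{Isc} and, for general $\psi$, by Sheu \cite{She}; see Zhang and Zhou \cite{ZZ} for recent short-time estimates. The small-time resemblance between $\Lambda$-resampling and $\psi$-branching appears as a limit theorem in \cite{BLG} and as a coupling in Berestycki et al.\ \cite{BBL14}. Closest to our first step are Tribe \cite{Tri} and Barnes et al.\ \cite{BMS}, who test the Wright-Fisher SPDE against exponentials built from the quadratic log-Laplace equation, the latter in order to study CDI for coalescing Brownian motions. Our second step uses the classical fact that a Fisher-KPP front with growth rate $\gamma$ moves at speed $\sqrt{2\gamma}$; see \cite{KPP}, and Nadin and Rossi \cite{NR} for time-dependent rates. What we add is the uniform error bound for general $\Lambda$ and the explicit pair of barriers.

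Section \ref{sec:2} introduces the model and proves the comparison. Section \ref{sec:3} constructs the barriers, proves the main theorem and treats the two regimes. The routine verification of Dynkin's formula for our test functions is in the Appendix.

We write $\la\mu,f\ra:=\int f\,\dd\mu$ and identify a probability measure on $\R$ with its distribution function. For a function $u(s,y)$ we put $u_s:=u(s,\cdot)$ and
\[
\cH u:=\partial_su-\tfrac12\partial_y^2u .
\]
We call $u$ \emph{regular} on a time interval $I$ if $u$, $\partial_su$, $\partial_yu$ and $\partial_y^2u$ are continuous and bounded on $J\times\R$ for every compact $J\subset I$. Asymptotic relations in a time variable refer to the limit at $0+$.

\section{Preliminaries}\label{sec:2}

\subsection{Coalescing mechanism and speed function}
As in \cite{LZ}, let $\Lambda$ be a probability measure on $[0,1]$ with no atom at $1$. For all real $q$ define
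\[
\psi(q):=\int_{[0,1]}\frac{e^{-qz}-1+qz}{z^2}\,\Lambda(\dd z)
=q^2\int_{[0,1]}\int_0^1(1-r)e^{-qzr}\,\dd r\,\Lambda(\dd z).
\]
Here and below, integrands are extended to $z=0$ by continuity. The first expression shows that $\psi$ is convex with $\psi(0)=0$. Together with the second expression this gives, for $q\ge0$ and $0\le p\le1$,
\begin{gather}
p^2\psi(q)\le\psi(pq)\le p\,\psi(q),\label{eq:psi1}\\
0\le\psi(q)\le q^2/2\le\psi(-q)\le e^q-1-q.\label{eq:psi2}
\end{gather}

We assume throughout that $\int_1^\infty\dd q/\psi(q)<\infty$, which is the criterion of \cite{BLG} for CDI. The speed function is defined by $\int_{v(t)}^\infty\dd q/\psi(q)=t$ for $t>0$. It is smooth and decreasing, with $v'=-\psi(v)$ and $v(0+)=\infty$. By \eqref{eq:psi1}, the positive function
\[
\gamma(t):=\frac{\psi(v(t))}{v(t)}=-(\log v)'(t)
\]
is nonincreasing. Our condition on $v$ is the following.

\begin{assumption}\label{ass}
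The constant $\delta\in(0,1/2)$ is such that $\log v(t)=o(t^{2\delta-1})$.
\end{assumption}

\begin{remark}\label{rem:ass}
In \cite{LZ} it is assumed that
\begin{equation}\label{eq:test}
\int_{0+}v(s)^{1+\ep_o}e^{-s^{-\delta_o}}\dd s<\infty\quad\text{for some }\delta_o\in(0,1),\ \ep_o>0,
\end{equation}
and $\delta$ is any number in $(0,(1-\delta_o)/2)$. Every such $\delta$ satisfies Assumption \ref{ass}. Indeed, for small $t$ the part of the integral over $[t/2,t]$ is at most $1$, and it is at least $(t/2)v(t)e^{-(t/2)^{-\delta_o}}$. Hence $\log v(t)=O(t^{-\delta_o})=o(t^{2\delta-1})$.
\end{remark}

\subsection{$\Lambda$-Fleming-Viot process and its generator}
Let $X=(X(t))_{t\ge0}$ be the $\Lambda$-Fleming-Viot process on $\R$ with standard Brownian spatial motion and $X(0)=F$; see \cite{DK,BB}. We use only that $X$ is a weakly right continuous, probability measure-valued solution of its defining martingale problem, in the following form. Let $f\in C_b^2(\R)$, let $h$ be a polynomial and put $G(\mu):=h(\la\mu,f\ra)$. Then
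\begin{equation}\label{eq:mp}
\E\, G(X(t))=G(F)+\E\int_0^t\cL G(X(s))\,\dd s,
\end{equation}
where, with $m:=\la\mu,f\ra$,
\begin{equation}\label{eq:gen}
\begin{split}
\cL G(\mu):={}&\tfrac12h'(m)\la\mu,f''\ra\\
&+\int_{[0,1]}\big\la\mu,\,h(m+z(f-m))-h(m)-z(f-m)h'(m)\big\ra\frac{\Lambda(\dd z)}{z^2}.
\end{split}
\end{equation}
The term $z(f-m)h'(m)$ has $\mu$-integral zero, and the contribution of $z=0$ is the Kingman part of the generator.

For $h(r)=e^{-r}$, formula \eqref{eq:gen} reads
\begin{equation}\label{eq:genexp}
\cL G(\mu)=e^{-m}\big\la\mu,-\tfrac12f''+\psi(f-m)\big\ra .
\end{equation}
Dynkin's formula for time-dependent $f$ therefore takes the following form; details are in the Appendix.

\begin{lemma}\label{lem:dynkin}
Let $u$ be regular on $[0,t]$ and put $m(s):=\la X(s),u_{t-s}\ra$. Then
\[
\E\, e^{-\la X(t),u_0\ra}-e^{-\la F,u_t\ra}
=\E\int_0^te^{-m(s)}\big\la X(s),(\cH u)_{t-s}+\psi\big(u_{t-s}-m(s)\big)\big\ra\,\dd s .
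\]
\end{lemma}

The \emph{extremal process} $\hat M(t)$ is the supremum of the closed support of $X(t)$. Thus $\hat M(t)\le a$ if and only if $X(t)((a,\infty))=0$. In \cite{LZ} it is introduced as the supremum of the lookdown particles at time $t$. The two definitions agree almost surely, since given $X(t)$ these particles are i.i.d.\ with law $X(t)$.

\subsection{Comparison for the Laplace functional}
For super-Brownian motion, \eqref{eq:genexp} would hold with $\psi(f)$ in place of $\psi(f-m)$. The factor $e^{-m}$ absorbs the difference, however large $f$ is.

\begin{proposition}\label{prop:comp}
Let $u\ge0$ be regular on $[0,t]$.
\begin{enumerate}
\item[(a)] If $\cH u+\psi(u)\le0$, then $\E\, e^{-\la X(t),u_0\ra}\le e^{-\la F,u_t\ra}+t$.
\item[(b)] If $\cH u+\psi(u)\ge0$, then $\E\, e^{-\la X(t),u_0\ra}\ge e^{-\la F,u_t\ra}-t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ be a probability measure, let $f\ge0$ be bounded and put $m:=\la\mu,f\ra$. By the definition of $\psi$,
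\[
R:=\la\mu,\psi(f-m)-\psi(f)\ra=\int_{[0,1]}\Big[(e^{zm}-1)\la\mu,e^{-zf}\ra-zm\Big]\frac{\Lambda(\dd z)}{z^2}.
\]
Jensen's inequality and $f\ge0$ give $e^{-zm}\le\la\mu,e^{-zf}\ra\le1$. Inserting these two bounds yields $-\psi(m)\le R\le\psi(-m)$, so that $e^{-m}|R|\le1$ by \eqref{eq:psi2}.

Consequently, replacing $\psi(u_{t-s}-m(s))$ by $\psi(u_{t-s})$ in Lemma \ref{lem:dynkin} changes the right hand side by at most $t$. After this replacement the integrand is nonpositive in case (a) and nonnegative in case (b).
\end{proof}

\section{Speed of CDI for the support}\label{sec:3}

\subsection{Two-sided bounds for the extremal process}
Without the term $\frac12\partial_y^2u$, equation \eqref{eq:pde} would be solved by $v(s)1_{(a,\infty)}(y)$. We smooth the jump of this function with the $C^2$ profile
\[
K(\zeta):=(1-e^{-\zeta})^3\,1_{\{\zeta>0\}}.
\]
For $\zeta>0$ we have $K'=3e^{-\zeta}(1-e^{-\zeta})^2$ and $K''=-K'+6e^{-2\zeta}(1-e^{-\zeta})$. Hence, on all of $\R$,
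\begin{equation}\label{eq:K}
1-K\le3e^{-\zeta},\qquad K(1-K)\le K',\qquad -K''\le K'.
\end{equation}
Let $b$ be a $C^2$ function on an interval $(0,T)$ such that
\begin{equation}\label{eq:b}
b>0,\qquad b'\ge\sqrt{2\gamma},\qquad b''\le0 .
\end{equation}
In the main theorem $b(s)$ will be a multiple of $s^\delta$. For $a\in\R$ define
\begin{gather*}
k(s,y):=K\big(b'(s)(y-b(s))\big),\\
u^-(s,y):=v(s)\,k(s,y-a),\qquad u^+(s,y):=v(s)\big(1-k(s,a-y)\big).
\end{gather*}
These functions are nonnegative. They are regular on $(0,T)$ because $K$, $K'$, $K''$ and $\zeta K'(\zeta)$ are bounded and continuous.

\begin{lemma}\label{lem:front}
On $(0,T)\times\R$ we have $\cH u^-+\psi(u^-)\le0\le\cH u^++\psi(u^+)$.
\end{lemma}

\begin{proof}
Put $\zeta:=b'(s)(y-b(s))$. Since $\zeta K'(\zeta)\ge0$, it follows from \eqref{eq:K} and \eqref{eq:b} that
\begin{equation}\label{eq:kpp}
\cH k=\frac{b''}{b'}\,\zeta K'(\zeta)-(b')^2\Big(K'(\zeta)+\tfrac12K''(\zeta)\Big)
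\le-\tfrac12(b')^2K'(\zeta)\le-\gamma\,k(1-k).
\end{equation}
For any regular $\phi$ with values in $[0,1]$, the equation $v'=-\psi(v)$ gives
\[
\cH(v\phi)+\psi(v\phi)=v\,\cH\phi-\big[\phi\,\psi(v)-\psi(\phi v)\big],
\]
and by \eqref{eq:psi1} the bracket lies between $0$ and $v\gamma\,\phi(1-\phi)$. For $\phi=k(s,y-a)$, \eqref{eq:kpp} gives $\cH\phi\le0$, which proves the first inequality. For $\phi=1-k(s,a-y)$ it gives $\cH\phi\ge\gamma\,\phi(1-\phi)$, which proves the second.
\end{proof}

\begin{proposition}\label{prop:bounds}
Let $b$ satisfy \eqref{eq:b} and put $\eta(t):=3v(t)e^{-b(t)b'(t)}$. For all $F$, all $a\in\R$ and all $t\in(0,T)$,
\[
e^{-v(t)\bar F(a-2b(t))}-t-\eta(t)\le\PP\big(\hat M(t)\le a\big)\le e^{-v(t)\bar F(a+2b(t))}+t+\eta(t).
\]
\end{proposition}

\begin{proof}
Let $0<\ep<T-t$. Since $k(\ep,y)=0$ for $y\le0$, we have $u^-_\ep\le v(\ep)1_{(a,\infty)}\le u^+_\ep$. By Lemma \ref{lem:front}, Proposition \ref{prop:comp} applies to $(s,y)\mapsto u^\pm(s+\ep,y)$ and gives
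\[
e^{-\la F,u^+_{t+\ep}\ra}-t\le\E\,e^{-v(\ep)X(t)((a,\infty))}\le e^{-\la F,u^-_{t+\ep}\ra}+t .
\]
Let $\ep\to0+$. Then $v(\ep)\to\infty$, and bounded convergence yields
\[
e^{-\la F,u^+_t\ra}-t\le\PP\big(\hat M(t)\le a\big)\le e^{-\la F,u^-_t\ra}+t .
\]
By \eqref{eq:K}, $v(t)(1-k(t,y))\le\eta(t)$ for $y\ge2b(t)$. Therefore
\[
\la F,u_t^+\ra\le v(t)\bar F(a-2b(t))+\eta(t),\qquad
\la F,u_t^-\ra\ge v(t)\bar F(a+2b(t))-\eta(t).
\]
The claim follows because $r\mapsto e^{-r}$ is decreasing and $1$-Lipschitz on $[0,\infty)$.
\end{proof}

\subsection{Limit law for the extremal process}
Following \cite{LZ}, a nonincreasing function $\bar F^{(-1)}$ is an \emph{asymptotic inverse} of $\bar F$ if $\bar F(\bar F^{(-1)}(p))\sim p$ as $p\to0+$. By Remark \ref{rem:ass}, the last assertion of the next theorem contains \cite[Theorem 3.4]{LZ}, where $c$ is the constant $C(\delta)$ from the modulus of continuity.

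\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds and let $c>0$. There is $T>0$, depending only on $\Lambda$, $\delta$ and $c$, such that for all $F$, all $a\in\R$ and all $t\in(0,T)$,
\begin{equation}\label{eq:sandwich}
e^{-v(t)\bar F(a-ct^\delta)}-2t\le\PP\big(\hat M(t)\le a\big)\le e^{-v(t)\bar F(a+ct^\delta)}+2t .
\end{equation}
Consequently, for any $x>0$ and any levels $a_t$,
\begin{equation}\label{eq:crit}
v(t)\bar F(a_t\pm ct^\delta)\to x\ \text{ for both signs}\quad\Longrightarrow\quad\PP\big(\hat M(t)\le a_t\big)\to e^{-x}.
\end{equation}
In particular, if
\[
\lim_{t\to0+}v(t)\Big|\bar F\Big(\bar F^{(-1)}\big(x/v(t)\big)\pm ct^\delta\Big)-x/v(t)\Big|=0,
\]
then
\[
\lim_{t\to0+}\PP\Big(\hat M(t)\le\bar F^{(-1)}\big(x/v(t)\big)\Big)=e^{-x}.
\]
\end{theorem}

\begin{proof}
Take $b(s):=cs^\delta/2$, which is positive and concave. Since $\gamma$ is nonincreasing,
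\[
\frac s2\,\gamma(s)\le\int_{s/2}^s\gamma(r)\,\dd r=\log v(s/2)-\log v(s)=o(s^{2\delta-1}).
\]
Thus $\sqrt{2\gamma(s)}=o(s^{\delta-1})=o(b'(s))$, and \eqref{eq:b} holds on some interval $(0,T)$. Moreover,
\[
\eta(t)=3\exp\Big(\log v(t)-\tfrac14c^2\delta\,t^{2\delta-1}\Big)=3\exp\Big(-\big(\tfrac14c^2\delta-o(1)\big)t^{2\delta-1}\Big),
\]
so $\eta(t)\le t$ on $(0,T)$ after decreasing $T$. Proposition \ref{prop:bounds} now gives \eqref{eq:sandwich}. Taking $a=a_t$ gives \eqref{eq:crit}, and the last assertion is the case $a_t=\bar F^{(-1)}(x/v(t))$.
\end{proof}

\begin{remark}\label{rem:sheu}
Proposition \ref{prop:bounds} also applies without Assumption \ref{ass}, as soon as
\[
\rho(s):=\int_0^s\sqrt{2\gamma(r)}\,\dd r=\int_{v(s)}^\infty\sqrt{\frac{2}{q\psi(q)}}\,\dd q<\infty .
\]
By \eqref{eq:psi1}, $q\psi(q)/3\le\int_0^q\psi\le q\psi(q)/2$. So this is Sheu's condition $\int^\infty(\int_0^q\psi)^{-1/2}\dd q<\infty$, known from super-Brownian motion \cite{She}. Fix $t\le1$, note that $v(t)\ge2/t$ by \eqref{eq:psi2}, and take $b(s):=\rho(s)+s\sqrt{2t^{-1}\log v(t)}$. Then \eqref{eq:b} holds and $b(t)b'(t)\ge2\log v(t)$, so $\eta(t)\le3/v(t)\le 2t$. Hence \eqref{eq:sandwich} holds for all $t\le1$, with $3t$ in place of $2t$ and with $2\rho(t)+\sqrt{8t\log v(t)}$ in place of $ct^\delta$.
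\end{remark}

\subsection{Fr\'echet limit in slow regime}
The explicit limit laws follow by substitution in \eqref{eq:crit} with $c=1$. The first is \cite[Theorem 3.7]{LZ}.

\begin{theorem}\label{thm:slow}
Suppose that Assumption \ref{ass} holds and that $\bar F(y)\sim r_1y^{-r_2}(\log y)^{r_3}$ as $y\to\infty$, where $r_1,r_2>0$ and $r_3\in\R$. Put
\[
A(t):=\Big(r_1v(t)\big(r_2^{-1}\log v(t)\big)^{r_3}\Big)^{1/r_2}.
\]
Then for every $x>0$,
\[
\lim_{t\to0+}\PP\big(\hat M(t)/A(t)\le x\big)=e^{-x^{-r_2}}.
\]
\end{theorem}

\begin{proof}
Let $y_t:=xA(t)\pm t^\delta$. Then $y_t\sim xA(t)\to\infty$ and $\log y_t\sim r_2^{-1}\log v(t)$. Hence
\[
v(t)\bar F(y_t)\sim r_1v(t)\big(xA(t)\big)^{-r_2}\big(r_2^{-1}\log v(t)\big)^{r_3}=x^{-r_2},
\]
and \eqref{eq:crit} applies with $a_t=xA(t)$.
\end{proof}

\subsection{Gumbel limit in fast regime}
The second limit law is \cite[Theorem 3.14]{LZ}. When $\bar F$ is everywhere positive, \eqref{eq:sandwich} shows that $\PP(\hat M(t)\le0)\to0$. We may therefore replace $\hat M(t)$ by its positive part when taking powers.

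\begin{theorem}\label{thm:fast}
Suppose that Assumption \ref{ass} holds and that $\bar F(y)\sim r_4y^{r_3}e^{-r_1y^{r_2}}$ as $y\to\infty$, where $r_1,r_2,r_4>0$ and $r_3\in\R$. Suppose also, as in \cite{LZ}, that
\begin{equation}\label{eq:fast}
(\log v(t))^{0\vee(1-1/r_2)}\,t^\delta\to0 .
\end{equation}
Put $B(t):=\log v(t)+\log r_4+r_3r_2^{-1}\log\big(r_1^{-1}\log v(t)\big)$. Then for every $x\in\R$,
\[
\lim_{t\to0+}\PP\big(r_1\hat M(t)^{r_2}-B(t)\le x\big)=e^{-e^{-x}}.
\]
\end{theorem}

\begin{proof}
For small $t$ define $a_t>0$ by $r_1a_t^{r_2}=B(t)+x$, and let $y_t:=a_t\pm t^\delta$. Then $y_t\sim a_t\sim(r_1^{-1}\log v(t))^{1/r_2}\to\infty$. By the mean value theorem and \eqref{eq:fast},
\[
r_1y_t^{r_2}=B(t)+x+O\big(a_t^{r_2-1}t^\delta\big)=B(t)+x+o(1).
\]
Hence
\[
v(t)\bar F(y_t)\sim v(t)\,r_4\big(r_1^{-1}\log v(t)\big)^{r_3/r_2}e^{-B(t)-x}=e^{-x},
\]
and \eqref{eq:crit} applies.
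\end{proof}

\appendix
\section{Dynkin's formula for exponential test functions}

\begin{proof}[Proof of Lemma \ref{lem:dynkin}]
Fix $f\in C_b^2(\R)$. All arguments of $h$ in \eqref{eq:gen} lie in $J:=[-\|f\|_\infty,\|f\|_\infty]$, so Taylor's formula gives
\[
|\cL G|\le\tfrac12\|f''\|_\infty\sup_J|h'|+2\|f\|_\infty^2\sup_J|h''| .
\]
The Taylor polynomials of $e^{-r}$ converge in $C^2(J)$. Hence \eqref{eq:mp} also holds for $G(\mu)=e^{-\la\mu,f\ra}$, with $\cL G$ given by \eqref{eq:genexp}.

Now put $G_s(\mu):=e^{-\la\mu,u_{t-s}\ra}$. Its derivative in $s$ is $\dot G_s(\mu)=G_s(\mu)\la\mu,(\partial_su)_{t-s}\ra$. For a partition $0=s_0<\dots<s_n=t$, telescoping and \eqref{eq:mp} give
\[
\E\, G_t(X(t))-G_0(F)=\sum_{i=0}^{n-1}\E\int_{s_i}^{s_{i+1}}\Big[\dot G_s(X(s_{i+1}))+\cL G_{s_i}(X(s))\Big]\dd s .
\]
By regularity of $u$, the integrands are uniformly bounded, $\dot G_s(\mu)$ is weakly continuous in $\mu$, and $\cL G_s(\mu)$ is continuous in $s$. Since $X$ is right continuous, the right hand side converges to $\E\int_0^t(\dot G_s+\cL G_s)(X(s))\,\dd s$ as the mesh tends to $0$. By \eqref{eq:genexp} this is the stated formula.
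\end{proof}

\end{document}
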